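\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\textup{can-$k$-vdW}}

\title{An entropy proof of the sparse canonical van der Waerden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sparse canonical van der Waerden theorem of Alvarado, Kohayakawa, Morris, Mota and Ortega identifies $n^{-1/(k-1)}$ as the threshold for every colouring of the random set $[n]_p$ to have a monochromatic or rainbow $k$-term arithmetic progression. We give a short proof. The $1$-statement is deduced directly from the classical canonical van der Waerden theorem, using Janson's inequality and a pigeonhole argument on entropies. It requires no hypergraph containers, no dense model theorem and no form of Szemer\'edi's theorem.
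\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-AP} is a set $\{a,a+d,\dots,a+(k-1)d\}$ with $a,d\in\NN=\{1,2,\dots\}$. By van der Waerden's theorem~\cite{vdW}, monochromatic $k$-APs are unavoidable when a long interval $[n]$ is coloured from a fixed palette. With an unrestricted palette one must also allow \emph{rainbow} $k$-APs, whose terms have pairwise distinct colours. Call a $k$-AP \emph{canonical} if it is monochromatic or rainbow, and call a set of integers \can{} if each of its colourings has a canonical $k$-AP. Erd\H{o}s and Graham~\cite{EG} showed that all long intervals are \can.

Let $[n]_p$ be the random set containing each element of $[n]$ independently with probability $p$. The purpose of this paper is to give a simple proof of the following theorem of Alvarado, Kohayakawa, Morris, Mota and Ortega.

\begin{theorem}[\cite{AKMMO}]\label{thm:main}
For each integer $k\geq3$ there are constants $c,C>0$ with
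\[
\lim_{n\to\infty}\Pr\big([n]_p\text{ is }\can\big)=
\begin{cases}
0&\text{if }p<cn^{-1/(k-1)},\\
1&\text{if }p>Cn^{-1/(k-1)}.
\end{cases}
\]
\end{theorem}

We refer to the two cases as the $0$-statement and the $1$-statement.

\subsection{The random van der Waerden theorem}\label{sec:zero}
For a fixed number of colours, the threshold was found by R\"odl and Ruci\'nski. We need only their lower bound.

\begin{theorem}[\cite{RR}]\label{thm:RR}
For each $k\geq3$ there is $c>0$ such that, if $p<cn^{-1/(k-1)}$, then with probability tending to $1$ the set $[n]_p$ has a $2$-colouring without monochromatic $k$-APs.
\end{theorem}

A rainbow $k$-AP needs at least three colours, so Theorem~\ref{thm:RR} gives the $0$-statement of Theorem~\ref{thm:main}, exactly as in~\cite{AKMMO}. The rest of the paper concerns the $1$-statement and makes no use of~\cite{RR}.

\subsection{Proofs of the sparse canonical theorem}
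We know of three earlier proofs of the $1$-statement. The original one~\cite{AKMMO} treats colourings with a large class by the random Szemer\'edi theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht}. For the remaining colourings it applies the hypergraph container theorem~\cite{BMS,ST}, in the manner of Nenadov and Steger~\cite{NS}, and analyses the structure of the containers. Allen, B\"ottcher, Lada and Mergoni Cecchelli~\cite{ABLM} gave a second proof, based on Szemer\'edi's theorem and their general dense model theorem; a version of the latter has since been proved more simply by Nenadov~\cite{Nenadov}.

The third proof, and the closest to ours, is contained in the sparse canonical Rado theorem of Lou, Wang, Wu and Yan~\cite{LWWY}. They keep the large colour classes, merge the small ones, and use a count of canonical configurations whose constants do not depend on the palette. We use this reduction too (Lemmas~\ref{lem:merge} and~\ref{lem:dense}, and the hypergraph in Section~\ref{sec:hypergraph}). They then apply the container theorem, derive structural information about each container, and rule out all containers simultaneously.

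Each of these proofs passes from the dense setting to the sparse one by quoting a general transference or container theorem. Here that passage is proved directly, and its core is the half-page argument for Lemma~\ref{lem:block}. The only Ramsey-theoretic input is the Erd\H{o}s--Graham theorem for one interval of fixed length. Everything else that we quote is textbook probability.

\subsection{The origins of the entropy argument}
Lemma~\ref{lem:block} rests on a known principle: revealing some members of a family of random variables makes small groups of the others nearly independent, because entropy cannot keep dropping. It appears in work of Montanari~\cite{Montanari} and of Raghavendra and Tan~\cite{RT}. Berta, Gavalakis and Kontoyiannis~\cite{BGK} use it to prove finite de Finetti theorems, and our lemma is a variant of their argument. Kozma and Samotij~\cite{KS} apply the same principle to lower tails in sparse random sets, including the lower tail for $k$-APs. Our contribution is to apply it to a random sample \emph{together with a bad colouring}, and to compare the outcome with Janson's inequality.

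\subsection{Organisation}
Section~\ref{sec:prelim} contains two short lemmas on colourings and the standard facts that we quote. Section~\ref{sec:proof} proves the $1$-statement of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Fixing positions within the progression shows that an integer lies in at most $kn$ of the $k$-APs in $[n]$, and that two distinct integers lie together in at most $k^2$ of them.

\subsection{Colourings}
The first lemma reduces the palette to $2r$ colours, of which the first $r$ are genuine and the last $r$ are rarely used.

\begin{lemma}[Merging small colours]\label{lem:merge}
Let $r\in\NN$, let $A$ be a multiset of $m$ integers, and let $\chi$ be a colouring of its underlying set. There is a colouring $\varphi$ of the same set, with values in $[2r]$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{m:rainbow} if $\varphi(a)\neq\varphi(b)$, then $\chi(a)\neq\chi(b)$;
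\item\label{m:mono} if $\varphi(a)=\varphi(b)\leq r$, then $\chi(a)=\chi(b)$;
\item\label{m:small} $\varphi$ gives each colour $\omega>r$ to at most $m/r$ elements of $A$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_1\geq m_2\geq\cdots$ be the sizes of the classes of $\chi$, counted with multiplicity. Give the $j$th class the colour $j$ if $j\leq r$, and otherwise the colour in $\{r+1,\dots,2r\}$ congruent to $j$ modulo $r$. Then \ref{m:rainbow} and \ref{m:mono} hold. For $j>r$ we have $m_j\leq(m_{j-r+1}+\dots+m_j)/r$. As $j$ runs through a residue class modulo $r$, these windows of indices are disjoint, so summing gives \ref{m:small}.
\end{proof}

\subsection{The canonical van der Waerden theorem}
We quote the following theorem of Erd\H{o}s and Graham~\cite{EG}. Pr\"omel and R\"odl~\cite{PR} proved it without using Szemer\'edi's theorem.

\begin{theorem}[Canonical van der Waerden]\label{thm:EG}
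For each $k\geq3$ there is $N\in\NN$ such that $[N]$ is \can.
\end{theorem}

The averaging argument of Varnavides~\cite{Var} turns this into a count.

\begin{lemma}[Many canonical $k$-APs]\label{lem:dense}
For each $k\geq3$ there is $\delta>0$ such that, for all large $n$, every colouring of $[n]$ has at least $\delta n^2$ canonical $k$-APs.
\end{lemma}

\begin{proof}
Take $N$ from Theorem~\ref{thm:EG} and let $n\geq2N$. The number of $N$-APs in $[n]$ is at least $\lfloor n/2\rfloor\lfloor n/(2N)\rfloor\geq n^2/(16N)$. Each of them contains a canonical $k$-AP, and each $k$-AP lies in at most $N^2$ of them. So $\delta=1/(16N^3)$ works.
\end{proof}

\subsection{Entropy}
For probability distributions $\nu$ and $\rho$ on a finite set, the \emph{entropy} and \emph{relative entropy} are
\[
H(\nu)=-\sum_x\nu(x)\log\nu(x),\qquad D(\nu\,\|\,\rho)=\sum_x\nu(x)\log\frac{\nu(x)}{\rho(x)}\geq0.
\]
The entropy of a random variable is that of its law, and $H(X\mid Y)$ is the average entropy of the conditional law of $X$ given $Y$. We use the chain rule $H(X,Y)=H(Y)+H(X\mid Y)$, the fact that further conditioning cannot increase entropy, and the bound $H(X)\leq\log s$ when $X$ takes at most $s$ values. We also need Pinsker's inequality,
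\begin{equation}\label{eq:pinsker}
d_{\rm TV}(\nu,\rho):=\sum_x\max\{\rho(x)-\nu(x),0\}\leq\sqrt{D(\nu\,\|\,\rho)/2}.
\end{equation}
See \cite[Chapter~2 and Lemma~11.6.1]{CT} for these facts. Finally, concavity of the logarithm gives $-D(\nu\,\|\,\rho)\leq\log\sum_{x:\,\nu(x)>0}\rho(x)$, and hence
\begin{equation}\label{eq:support}
\rho(\cE)\geq e^{-D(\nu\,\|\,\rho)}\qquad\text{whenever }\nu(\cE)=1.
\end{equation}

\subsection{Janson's inequality}
A set of vertices of a hypergraph is \emph{edge-free} if it contains no edge. The following is a case of \cite[Theorem~2.14]{JLR}.

\begin{theorem}[Janson's inequality]\label{thm:janson}
Let $T$ contain the vertices of a finite hypergraph independently, with possibly different probabilities. Put
\[
\lambda=\sum_F\Pr(F\subseteq T),\qquad\Delta=\sum_{F\cap F'\neq\varnothing}\Pr(F\cup F'\subseteq T),
\]
where the sums are over edges and over ordered pairs of edges, including those with $F=F'$. If $\lambda>0$, then $T$ is edge-free with probability at most $\exp(-\lambda^2/(2\Delta))$.
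\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the $1$-statement with an exponential error bound. This is the form in which it appears in \cite[Theorem~3.1]{AKMMO}, where it is used to find \can{} sets of large girth.

\begin{theorem}[Quantitative $1$-statement]\label{thm:quant}
For each $k\geq3$ there are $C,c'>0$ such that, if $n$ is large and $p>Cn^{-1/(k-1)}$, then $[n]_p$ fails to be \can{} with probability at most $e^{-c'np}$.
\end{theorem}

It is convenient to sample with replacement.

\begin{proposition}[Uniform samples]\label{prop:sample}
For each $k\geq3$ there is $M\in\NN$ such that the following holds for all large $n$ and all integers $\ell$ with
\begin{equation}\label{eq:range}
4n^{1-1/(k-1)}\leq\ell\leq n.
\end{equation}
The set formed by $M\ell$ independent uniform elements of $[n]$ fails to be \can{} with probability at most $e^{-\ell}$.
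\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:quant} assuming Proposition~\ref{prop:sample}]
Let $C=16M$ and $\ell=\lfloor np/(2M)\rfloor\geq np/(4M)$, so that \eqref{eq:range} holds. Generate $[n]_p$ as the first $B$ distinct values in a sequence of independent uniform elements of $[n]$, where $B\sim\mathrm{Bin}(n,p)$ is independent of the sequence. This set contains the first $M\ell$ terms unless $B<np/2$, which has probability at most $e^{-np/8}$ by Chernoff's bound \cite[Theorem~2.1]{JLR}. Supersets of \can{} sets are \can, so for large $n$ the failure probability is at most $e^{-np/8}+e^{-\ell}\leq e^{-np/(10M)}$.
\end{proof}

The idea behind Proposition~\ref{prop:sample} is as follows. If coloured integers are drawn \emph{independently} from a suitably spread distribution, then Janson's inequality produces a canonical $k$-AP except with exponentially small probability (Section~\ref{sec:super}). An adversary who colours the whole sample at once can make the colours dependent. However, after merging, the colours carry only a bounded amount of information per element. We show that, as a result, some block of $\ell$ coloured elements is nearly independent once the earlier elements are revealed (Section~\ref{sec:block}). Section~\ref{sec:end} combines these two facts.

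\subsection{Canonical hypergraph}\label{sec:hypergraph}
Fix $k\geq3$, take $\delta$ from Lemma~\ref{lem:dense}, and set
\[
r=\lceil2(k+4)/\delta\rceil,\qquad K=k^4(2r)^k,\qquad\gamma=\delta/(32K).
\]
From now on $n$ is large in terms of $k$, and $u$ denotes the uniform distribution on $[n]$.

The \emph{canonical hypergraph} $\cH$ has vertex set $V=[n]\times[2r]$. Its edges are the sets $\{(a_1,\omega_1),\dots,(a_k,\omega_k)\}$ such that $\{a_1,\dots,a_k\}$ is a $k$-AP and
\[
\text{either }\omega_1,\dots,\omega_k\text{ are pairwise distinct}\qquad\text{or}\qquad\omega_1=\dots=\omega_k\leq r.
\]
Each $k$-AP gives at most $(2r)^k$ edges. Hence every edge meets at most $Kn$ edges, and shares two or more vertices with at most $K$ edges, itself included.

\subsection{Supersaturation for independent samples}\label{sec:super}
Let $\mu$ be a probability distribution on $V$, and let $\pi$ be its marginal on $[n]$. We call $\mu$ \emph{balanced} if
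\[
d_{\rm TV}(\pi,u)\leq1/r\qquad\text{and}\qquad\mu([n]\times\{\omega\})\leq2/r\quad\text{for all }\omega>r.
\]

\begin{lemma}[Independent samples contain edges]\label{lem:iid}
Let $\ell$ satisfy \eqref{eq:range}, and let $U_1,U_2,\dots$ be independent samples from a balanced distribution $\mu$. Then $\{U_1,\dots,U_\ell\}$ is edge-free in $\cH$ with probability at most $2e^{-\gamma\ell}$.
\end{lemma}

\begin{proof}
Define weights on $V$ by
\[
w(x,\omega)=\frac{n\mu(x,\omega)}{\max\{1,n\pi(x)\}},\qquad\text{so that}\qquad w\leq n\mu\quad\text{and}\quad\sum_\omega w(x,\omega)=\min\{1,n\pi(x)\}.
\]
Colour the elements of $[n]$ independently, giving $x$ the colour $\omega\in[2r]$ with probability $w(x,\omega)$ and an extra colour $0$ with the remaining probability. By Lemma~\ref{lem:dense} there are always at least $\delta n^2$ canonical $k$-APs. Each of them, with its colours, is an edge of $\cH$ unless it uses the colour $0$ or is monochromatic in a colour $\omega>r$.

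The expected number of integers of colour $0$ is $n\,d_{\rm TV}(\pi,u)\leq n/r$, so on average there are at most $kn^2/r$ exceptions of the first kind. A $k$-AP is determined by its first two terms, so on average there are at most $\sum_{\omega>r}\big(\sum_xw(x,\omega)\big)^2\leq r(2n/r)^2$ exceptions of the second kind. Taking expectations, we obtain
\begin{equation}\label{eq:weight}
\sum_{F\in E(\cH)}\prod_{v\in F}w(v)\geq\Big(\delta-\frac{k+4}{r}\Big)n^2\geq\frac{\delta n^2}{2}.
\end{equation}

Put $q=\ell/(4n)$, so that $nq^{k-1}\geq1$ and $q\leq1/4$ by \eqref{eq:range}. Let $T$ contain each $v\in V$ independently with probability $qw(v)\leq q$. In the notation of Theorem~\ref{thm:janson}, inequality \eqref{eq:weight} and the intersection bounds of Section~\ref{sec:hypergraph} give
\[
\lambda\geq\delta n^2q^k/2\qquad\text{and}\qquad\Delta\leq\lambda(Knq^{k-1}+K)\leq2K\lambda nq^{k-1}.
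\]
Thus $T$ is edge-free with probability at most $\exp(-\delta nq/(8K))=e^{-\gamma\ell}$.

To compare $T$ with the sample, let $J$ be a Poisson variable of mean $\ell/2$, independent of the $U_i$, and let $S=\{U_1,\dots,U_J\}$. The numbers of occurrences of the vertices $v$ among $U_1,\dots,U_J$ are independent Poisson variables with means $\ell\mu(v)/2\geq2qw(v)$. So $S$ contains each $v$ independently, with probability at least $1-e^{-2qw(v)}\geq qw(v)$. Since $\Pr(J\leq\ell)\geq1/2$ by Markov's inequality,
\[
\tfrac12\Pr\big(\{U_1,\dots,U_\ell\}\text{ is edge-free}\big)\leq\Pr(S\text{ is edge-free})\leq\Pr(T\text{ is edge-free})\leq e^{-\gamma\ell}.\qedhere
\]
\end{proof}

\subsection{Nearly independent blocks}\label{sec:block}
A random sequence $Z_1,\dots,Z_m$ is \emph{exchangeable} if its law is invariant under permutations of the indices. We write $Z_{\leq t}=(Z_1,\dots,Z_t)$. In an exchangeable sequence, the terms $Z_{t+1},\dots,Z_m$ all have the same conditional law given $Z_{\leq t}$.

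\begin{lemma}[A nearly independent block]\label{lem:block}
Let $\ell,L\in\NN$, put $m=L(L+1)\ell$, and suppose that $\eps:=(1+\log(2r))/L\leq1$. Let $Z_1,\dots,Z_m$ be an exchangeable sequence in $V$ whose first coordinates $X_1,\dots,X_m\in[n]$ satisfy
\[
H(X_1,\dots,X_m)\geq m\log n-\ell.
\]
Then there are an integer $0\leq t\leq(L-1)\ell$ and a value $z$, taken by $Z_{\leq t}$ with positive probability, such that
\[
D(\pi\,\|\,u)\leq2\eps\qquad\text{and}\qquad D(\nu\,\|\,\mu^{\otimes\ell})\leq2\eps\ell,
\]
where $\pi$, $\mu$ and $\nu$ are the laws of $X_{t+1}$, $Z_{t+1}$ and $(Z_{t+1},\dots,Z_{t+\ell})$ conditioned on $Z_{\leq t}=z$.
\end{lemma}

\begin{proof}
For $0\leq t\leq L\ell$ put
\[
h_t=H(Z_{t+1}\mid Z_{\leq t})\qquad\text{and}\qquad d_t=\log n-H(X_{t+1}\mid Z_{\leq t}).
\]
By the chain rule and exchangeability,
\[
m\log n-\ell\leq H(Z_{\leq t})+\sum_{i>t}H(X_i\mid Z_{\leq t})\leq t\log(2rn)+(m-t)(\log n-d_t).
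\]
Rearranging, and using $t\leq L\ell$ and $m-t\geq L^2\ell$, gives
\begin{equation}\label{eq:deficit}
d_t\leq\frac{\ell+t\log(2r)}{m-t}\leq\eps.
\end{equation}
The sequence $(h_t)$ is non-increasing, because $h_{t+1}\leq H(Z_{t+2}\mid Z_{\leq t})=h_t$. Moreover, $h_0\leq\log n+\log(2r)$ and $h_{L\ell}\geq\log n-d_{L\ell}\geq\log n-1$. Its total decrease is therefore at most $\eps L$, so some $t\in\{0,\ell,\dots,(L-1)\ell\}$ satisfies $h_t-h_{t+\ell}\leq\eps$.

Fix this $t$, and let $z$ be distributed as $Z_{\leq t}$, so that $\pi$, $\mu$ and $\nu$ are functions of $z$. All $\ell$ marginals of $\nu$ equal $\mu$, and hence $D(\nu\,\|\,\mu^{\otimes\ell})=\ell H(\mu)-H(\nu)$. Averaging over $z$ and using the chain rule,
\[
\EE\,D(\nu\,\|\,\mu^{\otimes\ell})=\ell h_t-(h_t+\dots+h_{t+\ell-1})\leq\ell(h_t-h_{t+\ell})\leq\eps\ell.
\]
Also $\EE\,D(\pi\,\|\,u)=d_t\leq\eps$ by \eqref{eq:deficit}. So some $z$ satisfies $D(\pi\,\|\,u)+D(\nu\,\|\,\mu^{\otimes\ell})/\ell\leq2\eps$. Both terms are non-negative, which proves the lemma.
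\end{proof}

Although each $h_t$ is about $\log n$, all of them lie in an interval whose length does not depend on $n$. This is why the number of blocks is a constant and no logarithmic factor is lost in the threshold.

\subsection{Combining the lemmas}\label{sec:end}
It remains to apply Lemma~\ref{lem:block} to a badly coloured sample.

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Choose $L\in\NN$ so that $\eps=(1+\log(2r))/L\leq\min\{1/r^2,\gamma/3\}$. Put $M=L(L+1)$, which depends only on $k$, and let $m=M\ell$. Let $\cB\subseteq[n]^m$ consist of the sequences whose set of terms is not \can. Suppose for a contradiction that $|\cB|>e^{-\ell}n^m$.

For each multiset $A$ of terms of a sequence in $\cB$, fix a colouring with no canonical $k$-AP, and apply Lemma~\ref{lem:merge} to obtain a colouring $\varphi_A$. Now choose $(X_1,\dots,X_m)$ uniformly from $\cB$, let $A$ be its multiset of terms, and put
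\[
Z_i=(X_i,\varphi_A(X_i))\in V.
\]
Permuting the indices preserves both $\cB$ and $A$, so this sequence is exchangeable. By parts \ref{m:rainbow} and \ref{m:mono} of Lemma~\ref{lem:merge}, the set $\{Z_1,\dots,Z_m\}$ is always edge-free. Since $H(X_1,\dots,X_m)=\log|\cB|>m\log n-\ell$, we may take $t$, $z$, $\pi$, $\mu$ and $\nu$ from Lemma~\ref{lem:block}.

We check that $\mu$ is balanced. By \eqref{eq:pinsker}, we have $d_{\rm TV}(\pi,u)\leq\sqrt\eps\leq1/r$. For $\omega>r$, part \ref{m:small} of Lemma~\ref{lem:merge} shows that at most $m/r$ of the terms $Z_{t+1},\dots,Z_m$ have colour $\omega$. There are $m-t\geq m/2$ such terms, and each has conditional law $\mu$ given $Z_{\leq t}=z$. Taking conditional expectations gives $\mu([n]\times\{\omega\})\leq2/r$.

Finally, let $\cE\subseteq V^\ell$ consist of the sequences whose set of terms is edge-free. Then $\nu(\cE)=1$, so \eqref{eq:support} and Lemma~\ref{lem:iid} yield
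\[
e^{-2\gamma\ell/3}\leq e^{-2\eps\ell}\leq\mu^{\otimes\ell}(\cE)\leq2e^{-\gamma\ell}.
\]
This is false for large $n$, since $\ell\geq4\sqrt n$ by \eqref{eq:range}.
\end{proof}

This proves Theorem~\ref{thm:quant} and, with the $0$-statement from Section~\ref{sec:zero}, Theorem~\ref{thm:main}.

\end{document}
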